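\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\cC{{\mathcal C}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator\Pic{Pic}
\DeclareMathOperator\Cox{Cox}
\DeclareMathOperator\Sym{Sym}

\title[Weyl chambers and the Cox ring of seven points]
{Weyl chambers and the Cox ring of the blow-up of $\PP^3$ at seven points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with no computer calculation, of the theorem of Belotti
and Panizzut that the Cox ring of the blow-up of $\PP^3$ at seven generic
points is presented by quadrics. Three elementary kinds of quadratic relations
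and an induction in the root lattice $\mathsf E_7$ reduce every relation to
relations of lower degree. The genericity condition is explicit.
\end{abstract}

\maketitle

\section{Introduction}

Write $X_{k,r}$ for the blow-up of $\PP^r$ at $k$ points, $H$ for the
hyperplane class and $E_1,\dots,E_k$ for the exceptional divisors. On the
Picard group of $X_{7,3}$, the bilinear form of Mukai \cite{Muk04} is given by
\begin{equation}\label{eq:mukai}
(H,H)=2,\qquad (H,E_i)=0,\qquad (E_i,E_j)=-\delta_{ij},
\end{equation}
and the classes orthogonal to the canonical class form a root lattice of type
$\mathsf E_7$. In this paper we use the Weyl chambers of this lattice to
control the relations of the Cox ring of $X_{7,3}$.

Batyrev and Popov \cite{BP04} conjectured that Cox rings of del Pezzo surfaces
are presented by quadrics. Proofs by Koszul homology and vanishing theorems
were given in \cite{LV09,TVV09}, and a proof for general surfaces by toric
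degeneration in \cite{SX10}. Lesieutre and Park \cite{LP17} described
generators of $\Cox(X_{7,3})$, namely the sections of anticanonical degree
one, and conjectured that the ideal $I_{7,3}$ of their relations is again
generated by quadrics. Belotti and Panizzut \cite[Theorem~1]{BelPan22} proved
this for generic points, and theirs is the only proof we know of. They find a
configuration over $\CC(t)$ by a random search, compute the initial monomials
of the $129$ generators, compute that the resulting toric ideal is generated
by $4220$ quadrics, and show that these quadrics lift.

We say that seven points of $\PP^3_\CC$ are in \emph{general position} if no
four of them are coplanar and no quadric through all seven is singular at one
of them. The second condition means that projection from any one of the points
does not put the other six on a conic. Such configurations form a dense Zariski
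open subset of $(\PP^3)^7$, so the following statement contains the theorem of
Belotti and Panizzut.

\begin{theorem}\label{thm:main}
For any seven points of $\PP^3_\CC$ in general position, the ideal $I_{7,3}$
is generated by its elements of degree two.
\end{theorem}

The strategy is borrowed from Laface and Velasco \cite[Section~2]{LV09}: move
a relation into the ideal generated by the variables of two disjoint
exceptional divisors, where it splits into relations of lower degree. On
surfaces they justify the moves by Kawamata--Viehweg vanishing and a case
analysis of the multidegree. Our contribution is Theorem~\ref{thm:leading},
which says that, modulo the sections of $-K_{X_{7,3}}/2$, one can always use
the two highest roots of any Weyl chamber containing the multidegree. Stated
for all chambers at once, this follows by induction from the case of degree
two. We need no degeneration, vanishing theorem or Hilbert function, and no
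knowledge of the Cox ring for fewer points. We use freely the basic facts on
root systems in \cite[Chapters V and VI]{Bou}.

Section~\ref{sec:prelim} sets up the Weyl action and the presentation of the
ring. This material is known, and we include proofs in order to cover every
configuration in general position. Section~\ref{sec:chambers} contains two
lemmas on the root system, and Section~\ref{sec:quadrics} proves
Theorem~\ref{thm:main}.

\section{Preliminaries on the Cox ring}\label{sec:prelim}

Let $X=X_{7,3}$ be the blow-up at points $p_1,\dots,p_7$ in general position.

\subsection{Gradings and the Weyl group}
We write classes as $D=dH-\sum m_iE_i$. The Cox ring is
$R=\bigoplus_D R_D$, where $R_D=H^0(X,D)$ is the space of forms of degree $d$
with multiplicity at least $m_i$ at each $p_i$. If $e_i\in R_{E_i}$ is the
section defining $E_i$, restriction to $E_7\cong\PP^2$ gives an exact sequence
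\begin{equation}\label{eq:restrict}
0\longrightarrow R_{D-E_7}\xrightarrow{\ e_7\ }R_D\longrightarrow
H^0(E_7,\mathcal O(m_7)).
\end{equation}

Put $A=-K_X/2=2H-\sum E_i$. The (anticanonical) \emph{degree} of $D$ is
$(D,A)=4d-\sum m_i$. Since $A$ has degree one, a class of degree $n$ is
uniquely of the form
\[D=nA+v,\qquad v\in Q:=A^\perp .\]
We call $v$ the \emph{weight} of $D$, and we give $Q$ the form
$\ip{\cdot}{\cdot}=-(\cdot,\cdot)$. The classes
\[\alpha_0=E_1+E_2+E_3+E_4-H,\qquad \alpha_i=E_{i+1}-E_i\quad(1\le i\le 6)\]
are a basis of $Q$, and a system of simple roots of type $\mathsf E_7$. The
$126$ roots are
\[E_i-E_j,\qquad \pm(H-E_i-E_j-E_k-E_l),\qquad \pm(A-E_i),\]
with distinct indices. Thus seven distinct points are in general position
exactly when no root is effective.

The Weyl group $W$ is generated by the reflections $s_i$ in the $\alpha_i$. It
acts on $\Pic(X)$ fixing $A$, and it is transitive on the roots. By a
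\emph{chamber} we mean a closed Weyl chamber in $Q\otimes\mathbb R$. Since
\begin{equation}\label{eq:pairing}
\ip v{\alpha_0}=2d-m_1-m_2-m_3-m_4,\qquad \ip v{\alpha_i}=m_i-m_{i+1},
\end{equation}
the weight of $D$ lies in the fundamental chamber $\cC_0$ if and only if
\begin{equation}\label{eq:standard}
m_1\ge\dots\ge m_7\quad\text{and}\quad 2d\ge m_1+m_2+m_3+m_4 .
\end{equation}
This is the standard form of \cite{DL07}. The next lemma, which is classical
\cite{DO88,Muk04}, lets us assume it at the cost of changing the points.

\begin{lemma}\label{lem:cremona}
For every $w\in W$ there are seven points in general position, with Cox ring
$R'$, and a $\CC$-algebra isomorphism $R\to R'$ taking each $R_D$ onto
$R'_{wD}$.
\end{lemma}

\begin{proof}
The reflections $s_1,\dots,s_6$ relabel the points. For $s_0$, take
$p_1,\dots,p_4$ as the coordinate points. Then $p_5,p_6,p_7$ have no zero
coordinate, and we replace them by their images under
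$(z_i)\mapsto(z_i^{-1})$. For $i\le4$, the condition on $f\in R_D$ at $p_i$ is
that $f$ has degree at most $d-m_i$ in $z_i$. Hence
\[f\longmapsto f(z_1^{-1},\dots,z_4^{-1})\prod_{i=1}^4z_i^{d-m_i}\]
is a bijection $R_D\to R'_{s_0D}$, and these bijections respect products. As
$s_0$ permutes the roots, no root is effective for the new points.
\end{proof}

\subsection{Generators}
By Lemma~\ref{lem:cremona}, for each root $\beta$ the space $R_{A+\beta}$ is
one-dimensional, as $R_{E_7}$ is. Choose a generator $x_\beta$. We write
$x_\beta=e_i$ when $A+\beta=E_i$, and $x_\beta=h_{ijk}$ when
$A+\beta=H-E_i-E_j-E_k$. Let $V=R_A$ be the space of quadrics through the
seven points. We have $\dim V\ge3$ and $R_{A-E_7}=0$, so \eqref{eq:restrict}
identifies $V$ with the linear forms on $E_7$. Therefore restriction gives
isomorphisms
\begin{equation}\label{eq:V}
\Sym^nV\xrightarrow{\ \sim\ }H^0(E_7,\mathcal O(n))\qquad(n\ge0).
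\end{equation}
Let $P$ be the $\Pic(X)$-graded polynomial ring whose $129$ variables are the
$x_\beta$ and a basis of $V$, and let $\phi\colon P\to R$ be the natural map.

\begin{proposition}[{cf.\ \cite[Theorem 1.2]{LP17}}]\label{prop:gen}
The map $\phi$ is surjective.
\end{proposition}

We restrict to an exceptional divisor, as in \cite{BP04,CT06,LP17}. The cubics
$g_1,g_2$ below are added to the argument of \cite{LP17} to handle the classes
$D$ for which $D-m_7A$ is not effective.

\begin{proof}
Let $R_D\ne0$. By Lemma~\ref{lem:cremona} we may assume \eqref{eq:standard}.
Then $\sum m_i\le 7d/2$, so $D$ has nonnegative degree and we can use
induction on the degree, for all configurations at once. By
\eqref{eq:restrict} it suffices to show that $\phi(P_D)$ and $R_D$ have the
same restriction to $E_7$. We may assume $m:=m_7\ge0$.

Put $t=\max(0,m_1+m-d)$. Then $t\le m$, because $m_1\le d$. Take $p_1$ and
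$p_7$ as the first two coordinate points. Every monomial of a form in $R_D$
has degree at least $t$ in $z_3,z_4$, so $R_D$ restricts into the degree $m$
part of the ideal $(z_3,z_4)^t\subset\CC[z_1,z_3,z_4]$. The products
\[g_1=h_{127}h_{134}h_{156},\qquad g_2=h_{137}h_{124}h_{156}\]
have class $G=3H-3E_1-E_2-\dots-E_7$, and their restrictions span
$\CC z_3+\CC z_4$. By \eqref{eq:V}, it is now enough to find a monomial in $P$
that does not vanish on $E_7$ and has class
\[D'=D-(m-t)A-tG=d'H-\textstyle\sum m_i'E_i .\]

Here $m'_i=m_i-m$ for $i\ge2$, so $m_2'\ge\dots\ge m'_7=0$. Also
$2d'\ge m_1'+\dots+m_4'$, since $A$ and $G$ are orthogonal to $\alpha_0$, and
$d'-m_1'=t-(m_1+m-d)\ge0$. Finally $m_1'\ge m_2'$: this is clear if $t=0$, and
if $t>0$ then $m_1'=d'\ge m_2'+m_3'+m_4'$. Thus $0\le m_i'\le d'$ for all $i$,
and $m_1'+\dots+m_6'\le3d'$. List $m_1'$ copies of the index $1$, then $m_2'$
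copies of $2$, and so on, and deal the list cyclically into $d'$ piles. Each
pile has at most three indices, all distinct. Complete it to a triple
$\{i,j,k\}\subset\{1,\dots,6\}$. The product of the corresponding $h_{ijk}$
and suitable powers of $e_1,\dots,e_6$ is the required monomial.
\end{proof}

\subsection{The ideal of relations}
By Proposition~\ref{prop:gen}, $P$ is the symmetric algebra on the degree one
part of $R$, and $I:=\ker\phi$ is the ideal $I_{7,3}$. It has no nonzero
elements of degree less than two. Let $J\subseteq I$ be the ideal generated by
its elements of degree two. We have to prove $I=J$. The isomorphisms of
Lemma~\ref{lem:cremona} lift to the rings $P$, and the lifts preserve $V$, $I$
and $J$ and send $x_\beta$ to a nonzero multiple of $x_{w\beta}$.

\section{Leading pairs of Weyl chambers}\label{sec:chambers}

\begin{definition}
For the fundamental chamber $\cC_0$ put
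\begin{gather*}
\theta_1=E_7-A,\qquad \theta_2=E_6-A,\qquad \theta_3=E_5-A,\\
\kappa_1=H-E_1-E_2-2A,\qquad \kappa_2=H-E_1-E_3-2A .
\end{gather*}
For a chamber $\cC=w\cC_0$, the same symbols denote the images of these
vectors under $w$. The set $\{\theta_1,\theta_2\}$ is the \emph{leading pair}
of $\cC$.
\end{definition}

The $\theta_i$ are roots, and $\ip{\theta_i}{\theta_j}=1$ for $i\ne j$. The
vectors $\kappa_1-\theta_3$ and $\kappa_2-\theta_3$ are roots orthogonal to
$\theta_3$. Indeed, for $\cC_0$ they are $E_3+E_4+E_6+E_7-H$ and
$E_2+E_4+E_6+E_7-H$. We call two chambers \emph{adjacent} if they share a
facet.

\begin{lemma}\label{lem:top}
Let $\cC$ be a chamber and $\lambda$ an interior point of $\cC$.
\begin{enumerate}
\item[(a)] The only root in $\cC$ is $\theta_1$, and
$\ip\lambda{\theta_1}>\ip\lambda{\theta_2}>\ip\lambda\beta$ for every root
$\beta\ne\theta_1,\theta_2$. The same holds for $\kappa_1,\kappa_2$ among the
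sums of two orthogonal roots.
\item[(b)] A chamber adjacent to $\cC$ has leading pair
$\{\theta_1,\theta_2\}$ or $\{\theta_1,\theta_3\}$.
\item[(c)] Each of $0,\theta_1,\theta_2,\kappa_1,\kappa_2$ lies in a chamber
with leading pair $\{\theta_1,\theta_2\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\cC=\cC_0$. By \eqref{eq:pairing}, $\theta_1$ and $\kappa_1$ are
the fundamental weights dual to $\alpha_6$ and $\alpha_2$. Moreover
$\theta_2=s_6\theta_1$ and $\kappa_2=s_2\kappa_1$.

(a) The roots form the orbit $W\theta_1$. The sums of two orthogonal roots
also form a single orbit, namely $W\kappa_1$, because the roots orthogonal to
$\theta_1$ form the irreducible system $\mathsf D_6$. Now let $\omega$ be the
fundamental weight dual to $\alpha_i$. It is the only point of $W\omega$ in
$\cC_0$. At any other point of $W\omega$, some simple reflection strictly
increases $\ip\lambda\cdot$. Repeating this we arrive at $\omega$, and the last
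step starts from $s_i\omega$, since the other simple reflections fix $\omega$.

(b) The reflection $s_6$ exchanges $\theta_1$ and $\theta_2$, the reflection
$s_5$ fixes $\theta_1$ and sends $\theta_2$ to $\theta_3$, and $s_0,\dots,s_4$
fix both $\theta_1$ and $\theta_2$.

(c) Use the chambers $\cC_0$, $s_6\cC_0$ and $s_2\cC_0$.
\end{proof}

The second lemma describes what happens when a root is subtracted from a
weight.

\begin{lemma}\label{lem:subtract}
Let $v\in Q$.
\begin{enumerate}
\item[(a)] For every root $\beta$ there is a chamber $\cC\ni v$ such that
$v-\beta$ lies in $\cC$ or in a chamber adjacent to $\cC$.
\item[(b)] Let $\cC$ be any chamber containing $v$, with its vectors
$\theta_i,\kappa_i$. Then $v-\theta_3$ lies in a chamber $\cC'$ such that each
root $\delta$ in the leading pair of $\cC'$ satisfies
\[\delta\in\{\theta_1,\theta_2\}\qquad\text{or}\qquad
\delta+\theta_3\in\{0,\theta_1,\theta_2,\kappa_1,\kappa_2\}.\]
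\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $\cC$ containing $v-\varepsilon\beta$ for all small
$\varepsilon\ge0$. If $v-\beta\notin\cC$, then $\cC$ has a simple root
$\alpha$ with $0\le\ip v\alpha<\ip\beta\alpha\le2$. The choice of $\cC$ rules
out $\ip v\alpha=0$. Hence $\ip v\alpha=1$ and $\beta=\alpha$, so $v-\beta$ is
the reflection of $v$ in a wall of $\cC$.

(b) Choose a generic interior point $\lambda$ of $\cC$ close to $v$. Then
$\lambda-\theta_3$ is interior to a chamber $\cC'$ containing $v-\theta_3$. Let
$\delta$ belong to the leading pair of $\cC'$. By Lemma~\ref{lem:top}(a) for
$\cC'$, at most one root has a larger value than $\delta$ under
\[\ell=\ip\lambda\cdot-\ip{\theta_3}\cdot .\]
We apply Lemma~\ref{lem:top}(a) for $\cC$ according to the value of
$\ip{\theta_3}\delta$.
\begin{itemize}
\item If $\ip{\theta_3}\delta\ge1$, then $\delta\in\{\theta_1,\theta_2\}$.
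Otherwise $\ell$ would be larger at both $\theta_1$ and $\theta_2$, whose
product with $\theta_3$ is $1$.
\item If $\ip{\theta_3}\delta=0$, then
$\delta+\theta_3\in\{\kappa_1,\kappa_2\}$. Otherwise $\ell$ would be larger at
both roots $\kappa_1-\theta_3$ and $\kappa_2-\theta_3$, whose product with
$\theta_3$ is also $0$.
\item If $\ip{\theta_3}\delta=-1$, then the root $\delta+\theta_3$ lies in
$\{\theta_1,\theta_2\}$. Otherwise $\ell$ would be larger at both roots
$\theta_1-\theta_3$ and $\theta_2-\theta_3$, whose product with $\theta_3$ is
also $-1$.
\item If $\ip{\theta_3}\delta=-2$, then $\delta+\theta_3=0$.\qedhere
\end{itemize}
\end{proof}

\section{Quadratic generation}\label{sec:quadrics}

Consider the ring
\[B=P/(J+VP).\]
Its component $B_{n,v}$ of class $nA+v$ is spanned by the monomials
$x_{\beta_1}\cdots x_{\beta_n}$ with $\beta_1+\dots+\beta_n=v$. For a chamber
$\cC$ with leading pair $\{\theta_1,\theta_2\}$, let $L(\cC)$ be the ideal
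$(x_{\theta_1},x_{\theta_2})$ of $B$.

\begin{theorem}\label{thm:leading}
If $n\ge1$ and the chamber $\cC$ contains $v\in Q$, then
$B_{n,v}\subseteq L(\cC)$.
\end{theorem}

\begin{proof}
For $n=1$ this holds because $\theta_1$ is the only root in $\cC$.

Let $n=2$. By Lemma~\ref{lem:cremona} we may assume $\cC=\cC_0$, so that
$L(\cC)=(e_7,e_6)$. Consider a monomial $x_\beta x_\gamma$ with
$\beta+\gamma=v$, and put $D=2A+v$. If $\ip\beta\gamma\ge1$, then
Lemma~\ref{lem:top}(a) and continuity give
$\ip{\beta+\gamma}{\theta_1}\ge\ip{\beta+\gamma}\beta\ge3$, so $\beta$ or
$\gamma$ equals $\theta_1$. If $\ip\beta\gamma$ is $0$, $-1$ or $-2$, the same
lemma shows that $v$ is $\kappa_1$, $\theta_1$ or $0$, respectively.
\begin{itemize}
\item For $v=\kappa_1$ we have $D=H-E_1-E_2$. The points $p_1,p_2,p_6,p_7$ are
not coplanar, so the two-dimensional space $R_D$ is spanned by $e_7h_{127}$
and $e_6h_{126}$.
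\item For $v=\theta_1$ we have $D=2H-E_1-\dots-E_6$. The quadrics in $R_D$
through $p_7$ form the subspace $e_7V$, of codimension at most one. The
quadric $e_6x_{\theta_1-\theta_2}\in R_D$ is singular at $p_6$, so it misses
$p_7$ by general position. Hence $R_D=e_7V+\CC\,e_6x_{\theta_1-\theta_2}$.
\item For $v=0$ we have $D=2A$, and \eqref{eq:restrict} and \eqref{eq:V} give
$R_D=\Sym^2V+\CC\,e_7x_{-\theta_1}$.
\end{itemize}
In each case, expressing $x_\beta x_\gamma$ in the given spanning set is a
quadratic relation, and it puts $x_\beta x_\gamma$ in $L(\cC)$. We record that
the last case gives more:
\begin{equation}\label{eq:zero}
B_{2,0}\subseteq(x_{\theta_1}).
\end{equation}

Now let $n\ge3$ and assume the theorem in lower degrees. Fix $v$, and put
$N(\cC)=B_{n,v}\cap L(\cC)$ for every chamber $\cC$.

\smallskip
\emph{Step 1. If $v\in\cC$ and $\cC''$ is adjacent to $\cC$, then
$N(\cC'')\subseteq N(\cC)$.}
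By Lemma~\ref{lem:top}(b) it suffices to show that
$x_{\theta_3}B_{n-1,v-\theta_3}\subseteq L(\cC)$. Take $\cC'$ as in
Lemma~\ref{lem:subtract}(b). By induction
$B_{n-1,v-\theta_3}\subseteq L(\cC')$, so we only need
$x_{\theta_3}x_\delta\in L(\cC)$ for $\delta$ in the leading pair of $\cC'$.
This is clear if $\delta\in\{\theta_1,\theta_2\}$. Otherwise the weight of
$x_{\theta_3}x_\delta$ is one of $0,\theta_1,\theta_2,\kappa_1,\kappa_2$, and
we conclude by Lemma~\ref{lem:top}(c) and the case $n=2$.

\smallskip
\emph{Step 2. The space $N(\cC)$ is the same for all chambers $\cC\ni v$.}
Any two chambers containing $v$ are joined by a sequence of adjacent chambers
containing $v$, as one sees by following a generic segment in a small ball
around $v$. Step~1 applies in both directions along this sequence. Call the
common space $N$.

\smallskip
\emph{Step 3. We have $N=B_{n,v}$.}
Let $\beta$ be a root. Lemma~\ref{lem:subtract}(a) gives chambers $\cC\ni v$
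and $\cC''\ni v-\beta$ that are equal or adjacent. By induction and Step~1,
\[x_\beta B_{n-1,v-\beta}\subseteq N(\cC'')\subseteq N(\cC)=N .\]
As $\beta$ varies, the spaces on the left span $B_{n,v}$.
\end{proof}

In weight zero one variable suffices.

\begin{lemma}\label{lem:zero}
For all $n\ge1$ we have $B_{n,0}\subseteq(e_7)$.
\end{lemma}

\begin{proof}
Since $B_{1,0}=0$, let $n\ge2$. We use the roots $\theta_i$ of $\cC_0$, so that
$e_7=x_{\theta_1}$. Permuting $E_5,E_6,E_7$ shows that for $i\ne j$ there is a
chamber that contains $\theta_i$ and has leading pair $\{\theta_i,\theta_j\}$.
By Lemma~\ref{lem:top}(a), the opposite chamber has leading pair
$\{-\theta_i,-\theta_j\}$. Applying Theorem~\ref{thm:leading} twice, we get
\[B_{n,0}=\sum_{i=2,3}x_{-\theta_i}B_{n-1,\theta_i}
\subseteq\sum_{i=2,3}x_{-\theta_i}\,(x_{\theta_i},x_{\theta_1}).\]
Finally, $x_{-\theta_i}x_{\theta_i}\in(x_{\theta_1})$ by \eqref{eq:zero}.
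\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that every $F\in I$ of class $nA+v$ lies in $J$, by induction on $n$
and for all configurations at once. This is clear for $n\le2$, so let
$n\ge3$. By Lemma~\ref{lem:cremona} we may assume $v\in\cC_0$.

Suppose first that $v\ne0$. Theorem~\ref{thm:leading} says that
\[P_{kA+v}\subseteq J+(e_6,e_7)+V\cdot P_{(k-1)A+v}\qquad(k\ge1).\]
Use this for $k=n,\dots,1$. The only elements of degree zero in $P$ are the
constants, so $P_v=0$, and we obtain $F\equiv e_6a+e_7b \pmod J$ with $a,b$
homogeneous for the $\Pic(X)$-grading and of degree $n-1$. Then
$e_6\phi(a)=-e_7\phi(b)$. Since $E_6$ and $E_7$ are disjoint, $\phi(a)$
vanishes on $E_7$. By \eqref{eq:restrict} and Proposition~\ref{prop:gen},
$\phi(a)=e_7\phi(c)$ for some $c\in P$ of degree $n-2$. Now
\[F\equiv e_6(a-e_7c)+e_7(b+e_6c)\pmod J .\]
The first bracket lies in $I$. So does the second, as $R$ is a domain. Both
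have degree $n-1$, so both lie in $J$ by induction, and $F\in J$.

If $v=0$, the same iteration with Lemma~\ref{lem:zero} gives
$F\equiv f+e_7b\pmod J$, with $f\in\Sym^nV$ and $b$ of class $nA-E_7$.
Restricting to $E_7$ and using \eqref{eq:V}, we find $f=0$. Hence $b\in I$. By
induction $b\in J$, and again $F\in J$.
\end{proof}

\end{document}
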